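\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Singular integral operators]{A Direct Proof of Necessary Conditions\\
for Fredholmness of Singular Integral Operators\\
on Weighted Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of A.~Yu.~Karlovich's necessary conditions for a singular
integral operator with a piecewise continuous coefficient to be Fredholm on a
reflexive weighted Banach function space over a rectifiable Jordan curve. The
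operator and its adjoint are applied to power functions truncated at two scales.
H\"older's inequality then gives a single estimate, from which the conditions on
the indices are read off. Wiener-Hopf factorization, the Coburn-Simonenko
theorem, and local principles are not used.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Throughout, $\Gamma$ is a rectifiable Jordan curve, oriented counter-clockwise
and carrying length measure $|d\tau|$. Its interior and exterior are $D^+$ and
$D^-$. Write $\Gamma(t,R):=\{\tau\in\Gamma:|\tau-t|<R\}$ and
\[
(Sf)(t):=\lim_{R\to0}\frac{1}{\pi i}\int_{\Gamma\setminus\Gamma(t,R)}
\frac{f(\tau)}{\tau-t}\,d\tau,
\qquad P_\pm:=\frac{I\pm S}{2}.
\]
The class $PC$ consists of the functions $a\in L^\infty$ that have one-sided
limits $a(t\pm0)$ at every $t\in\Gamma$. Here $a(t-0)$ is the limit as $\tau$
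approaches $t$ in the direction of the orientation. We are concerned with the
operator
\[
R_a:=aP_++P_-,\qquad a\in PC,
\]
and with the question of when it is \textit{Fredholm}, that is, has closed range
and finite-dimensional kernel and cokernel.

For Lebesgue spaces with power weights over Lyapunov curves, the answer is due to
I.~Gohberg and N.~Krupnik (see \cite{GK92}). I.~Spitkovsky \cite{Spitkovsky92}
treated Muckenhoupt weights, and A.~B\"ottcher and Yu.~I.~Karlovich \cite{BK97}
treated Muckenhoupt weights on arbitrary Carleson curves. After work on
rearrangement-invariant spaces \cite{K98}, A.~Yu.~Karlovich
\cite[Theorem~7.3]{K03} found necessary conditions for Fredholmness on any
weighted Banach function space $X_w$ with the following two properties:
\begin{enumerate}
\item[{\rm (B)}] $Sf$ exists a.e. for every $f\in X_w$, and $S$ is a bounded
operator on $X_w$;
\item[{\rm (R)}] the space $X_w$ is reflexive.
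\end{enumerate}
His conditions involve the jumps of $a$ and two \textit{indicator functions}
$\alpha_t^*,\beta_t^*$, which depend on the curve, the space, and the weight.
We restate them as Theorem~\ref{th:main}.

The proof in \cite{K03} follows the scheme of \cite{Spitkovsky92,BK97}. A local
principle replaces $a$ by a model coefficient. This coefficient and its
perturbations are factorized by Simonenko's theorem, which rests on the theory
of Hardy type subspaces and on the Coburn-Simonenko theorem. The factors are
identified, a condition of Muckenhoupt type is derived for them, and a calculus
of indices finishes the argument. We know of no other proof. The later papers
\cite{K08,K10} on Nakano spaces quote the necessary conditions from \cite{K03},
and \cite{K08} describes factorization as the only available method for
arbitrary Carleson curves. The method of Mellin operators and limit operators
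(see \cite{BKR00}) requires slowly oscillating data.

Our proof replaces this chain by one computation. A jump of $a$ at $t$
determines power functions $(z-t)^\lambda$ that solve the homogeneous
Riemann-Hilbert problem approximately near $t$. Let $N(r)$ be, roughly, the norm
of such a function on the part of $\Gamma$ at distance about $r$ from $t$. We
cut off the power function and its dual counterpart at the distances $r$ and
$R$, and apply $R_a$ and $R_a^*$ to the results. If $R_a$ is Fredholm, this gives
\begin{equation}\label{eq:key}
\log\frac{R}{2r}\le C\big(N(r)+N(R)\big)
\left(\frac{1}{N(r)}+\frac{1}{N(R)}\right),
\qquad 0<2r<R\le r_0.
\end{equation}
So $N$ cannot take comparable values at distant scales. It must therefore grow
or decay at a uniform power rate, and this is the assertion of the theorem.

No result of \cite{K03} is assumed. Apart from plane topology and elementary
functional analysis, we quote only the duality theorem for Banach function
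spaces, the formulas of Pompeiu and Sokhotski-Plemelj for smooth functions, and
the existence of the indices of a submultiplicative function.

Several of the tools are borrowed. Testing an operator on approximate null
vectors is Weyl's classical device. Writing Cauchy integrals as area integrals
of $\bar\partial f$ is the idea behind E.~M.~Dyn'kin's method of pseudoanalytic
extension \cite{Dynkin93}. The fact that the commutator of $S$ with the
independent variable has rank one is used in \cite[Lemma~3.3]{K98} and
\cite[Section~3.4]{KS12} to show that $X_w$ is a Banach function space. A
similar identity gives lower bounds for commutators in \cite[Section~5]{CMT21},
where it is credited to T.~Hyt\"onen. We use it to get the Muckenhoupt type
condition at the same stroke, in a form modelled on the Poisson $A_2$ condition.
Lemma~\ref{le:arg} and the submultiplicativity in Lemma~\ref{le:N} are known
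(see \cite[Ch.~1]{BK97} and \cite[Section~5]{K98}); their proofs are included.
What we believe to be new is inequality \eqref{eq:key} and the deduction of the
theorem from it.

Section~\ref{sec:spaces} draws the consequences of (B) and (R) that we need. In
Section~\ref{sec:indices} we express the indicator functions through $N$ and
show what \eqref{eq:key} says about them. Section~\ref{sec:Fredholm} contains
the proofs of \eqref{eq:key} and of the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted Banach function spaces}\label{sec:spaces}
\subsection{Definitions}
Let $X$ be a Banach function space on $\Gamma$ in the sense of
\cite[Ch.~1, Definition~1.1]{BS88}. Thus its norm is monotone in $|f|$ and has
the Fatou property, and $L^\infty\subset X\subset L^1$ continuously. Let $X'$ be
the associate space, and let $w$ be a \textit{weight}, that is, a measurable
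function with $0<w<\infty$ a.e. Put
\[
\|f\|:=\|fw\|_X,\qquad
\|g\|':=\|g/w\|_{X'}=\sup_{\|f\|\le1}\int_\Gamma|fg|\,|d\tau|.
\]
The spaces $X_w$ and $X'_{1/w}$ consist of the functions for which these norms
are finite. H\"older's inequality $\|fg\|_{L^1}\le\|f\|\,\|g\|'$ is immediate.
We use the bilinear pairing
\[
\langle f,g\rangle:=\int_\Gamma f(\tau)g(\tau)\,d\tau .
\]

From now on (B) and (R) are assumed, and a point $t\in\Gamma$ is fixed. We write
$A\lesssim B$ if $A\le CB$ with a constant $C$ that does not depend on the
radii, the variable points, or the test functions involved. We write
$A\asymp B$ if $A\lesssim B\lesssim A$. For $r>0$, set
\begin{gather*}
d_t:=\max_{\tau\in\Gamma}|\tau-t|,\qquad
\Delta(t,r):=\Gamma(t,r)\setminus\Gamma(t,r/2),\\
K_r:=\{z\in\C:r/2\le|z-t|\le r\},\qquad
k_r(\tau):=\frac{r}{r+|\tau-t|}.
\end{gather*}

\subsection{A condition of Muckenhoupt type}
\begin{lemma}\label{le:Muck}
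For every $r>0$,
\begin{equation}\label{eq:Muck}
\|k_r\|\,\|k_r\|'\le2\pi\|S\|\,r.
\end{equation}
Moreover, $X_w$ is a Banach function space with associate space $X'_{1/w}$.
\end{lemma}
\begin{proof}
Every $f\in X_w$ is integrable, because the truncated integrals defining $Sf$
exist at two distinct points. Put $u(\tau):=\tau-t$. The definition of $S$ gives
$S(uf)-uSf=\frac1{\pi i}\int_\Gamma f\,d\tau$. Replace $f$ by $k_rf$ and
multiply by $k_r$:
\[
\frac1{\pi i}\langle f,k_r\rangle\,k_r=k_rS(uk_rf)-uk_rS(k_rf).
\]
Since $k_r\le1$ and $|u|k_r\le r$, the right-hand side has norm at most
$2r\|S\|\,\|f\|$. Taking the supremum over $\|f\|\le1$ gives \eqref{eq:Muck}.
Both factors in \eqref{eq:Muck} are positive, so both are finite. As $k_r$ is
bounded away from zero, $\|1\|$ and $\|1\|'$ are finite, which means that
$L^\infty\subset X_w\subset L^1$ continuously. The other axioms are inherited
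from $X$.
\end{proof}

\begin{corollary}\label{co:Muck}
We have $|\Gamma(t,r)|\lesssim r$ for $r>0$. For $0<r\le d_t$,
\[
|\Delta(t,r)|\asymp r,\qquad
\|\chi_{\Delta(t,r)}\|\asymp\|k_r\|,\qquad
\|\chi_{\Delta(t,r)}\|'\asymp\|k_r\|'\asymp r/\|k_r\|.
\]
\end{corollary}
\begin{proof}
If $E=\Gamma(t,r)$ or $E=\Delta(t,r)$, then $\chi_E\le2k_r$, and so
\[
|E|\le\|\chi_E\|\,\|\chi_E\|'\le4\|k_r\|\,\|k_r\|'\lesssim r.
\]
For $r\le d_t$ the curve crosses $K_r$, so $|\Delta(t,r)|\ge r/2$. Hence for
$E=\Delta(t,r)$ all terms of this chain are comparable, and neither of the
bounds $\|\chi_E\|\le2\|k_r\|$, $\|\chi_E\|'\le2\|k_r\|'$ can lose more than a
constant factor.
\end{proof}

\subsection{The operators $P_\pm$ on smooth functions}
The dual of a reflexive Banach function space is its associate space
\cite[Ch.~1, Corollaries~4.3 and~4.4]{BS88}. We therefore identify $(X_w)^*$
with $X'_{1/w}$ by means of $\langle\cdot,\cdot\rangle$, and take adjoints with
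respect to this pairing.

Let $dA$ be area measure. We need two classical facts about a function
$f\in C_0^\infty(\C)$. The first is Pompeiu's formula \cite[Lemma~20.3]{Rudin87},
\begin{equation}\label{eq:Pompeiu}
f(\zeta)=\frac1\pi\iint_\C\frac{\bar\partial f(z)}{\zeta-z}\,dA(z).
\end{equation}
The second is the Sokhotski-Plemelj formula \cite[Ch.~X, \S3]{Goluzin69}: for
almost every $\tau\in\Gamma$, the Cauchy integral
$\frac1{2\pi i}\int_\Gamma f(\zeta)(\zeta-\xi)^{-1}d\zeta$ tends to
$(P_+f)(\tau)$ as $\xi\in D^+$ tends to $\tau$ nontangentially.

\begin{lemma}\label{le:P}
If $f\in C_0^\infty(\C)$, then $P_\pm^*f=P_\mp f$ and
\begin{equation}\label{eq:P}
(P_\pm f)(\tau)=\frac1\pi\iint_{D^\mp}\frac{\bar\partial f(z)}{\tau-z}\,dA(z)
\quad\mbox{a.e. on }\Gamma.
\end{equation}
\end{lemma}
\begin{proof}
By the residue theorem, the integral
\begin{equation}\label{eq:residue}
\frac1{2\pi i}\int_\Gamma\frac{d\zeta}{(\zeta-\xi)(\zeta-z)}
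\end{equation}
is zero if $\xi$ and $z$ lie on the same side of $\Gamma$, and is $1/(\xi-z)$ if
$\xi\in D^+$ and $z\in D^-$. Insert \eqref{eq:Pompeiu} into the Cauchy integral
of $f$ and use Fubini's theorem. At $\xi\in D^+$ the result is
$\frac1\pi\iint_{D^-}\bar\partial f(z)(\xi-z)^{-1}dA(z)$, which is a continuous
function of $\xi$ on all of $\C$. This proves \eqref{eq:P} for $P_+$.
Subtracting it from \eqref{eq:Pompeiu} gives \eqref{eq:P} for $P_-$.

Now let $g\in C_0^\infty(\C)$. By \eqref{eq:P}, Fubini's theorem, and the
vanishing of \eqref{eq:residue}, we have
$\langle P_+g,P_+f\rangle=\langle P_-g,P_-f\rangle=0$. Hence
\[
\langle P_\pm g,f\rangle=\langle P_\pm g,P_\mp f\rangle=\langle g,P_\mp f\rangle.
\]
The function $P_\mp f$ is bounded, so it lies in $X'_{1/w}$. Finally, the
functions $g$ are dense in $X_w$, because an element of $X'_{1/w}\subset L^1$
that annihilates all of them is zero.
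\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Indices of submultiplicative functions}\label{sec:indices}
\subsection{Oscillation of the argument}
Fix a continuous branch of $\arg(\tau-t)$ on $\Gamma\setminus\{t\}$, and put
$\eta_t(\tau):=e^{-\arg(\tau-t)}$.

\begin{lemma}\label{le:arg}
The oscillation of $\arg(\tau-t)$ on $\Gamma\cap K_r$ is bounded uniformly in $r$.
\end{lemma}
\begin{proof}
Let $J\subset\Gamma\setminus\{t\}$ be the arc joining two points of
$\Gamma\cap K_r$. A component of $J\setminus K_r$ has both ends on the same
boundary circle of $K_r$. Together with an arc of that circle it forms a Jordan
curve, whose winding number about $t$ is $0$ or $\pm1$. So the increment of the
argument along the component is at most $4\pi$ in modulus.

Call a component \textit{long} if it leaves the annulus $r/4<|z-t|<2r$. A long
component has length at least $r/4$ within $\Gamma(t,2r)$. Thus there are at
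most $M:=4|\Gamma(t,2r)|/r$ of them. The rest of $J$ lies in this annulus, so it
contributes at most $\int|d\tau|/|\tau-t|\le M$ to the increment. The total is at
most $(4\pi+1)M$, and $M\lesssim1$ by Corollary~\ref{co:Muck}.
\end{proof}

\subsection{Indicator functions}
Suppose that $\Phi:(0,\infty)\to(0,\infty]$ is bounded near $1$ and is
\textit{submultiplicative}, that is, $\Phi(xy)\le\Phi(x)\Phi(y)$. Then $\Phi$ is
finite, and its \textit{indices} satisfy
\begin{gather*}
\alpha(\Phi):=\sup_{x<1}\frac{\log\Phi(x)}{\log x}
=\lim_{x\to0}\frac{\log\Phi(x)}{\log x},\\
\beta(\Phi):=\inf_{x>1}\frac{\log\Phi(x)}{\log x}
=\lim_{x\to\infty}\frac{\log\Phi(x)}{\log x},
\end{gather*}
and $-\infty<\alpha(\Phi)\le\beta(\Phi)<\infty$ (see \cite[Theorem~1.13]{BK97}).
As in \cite{K03}, for a weight $v$ we put
\begin{gather*}
G_v(R_1,R_2):=\frac{\|v\chi_{\Delta(t,R_1)}\|_X\,\|\chi_{\Delta(t,R_2)}/v\|_{X'}}
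{|\Delta(t,R_2)|},\\
(Q_tv)(x):=\sup\big\{G_v(R_1,R_2):\ R_1,R_2\in(0,d_t],\ R_1=xR_2\big\}.
\end{gather*}
The \textit{indicator functions} of $(\Gamma,X,w)$ at $t$ are
\[
\alpha_t^*(y):=\alpha\big(Q_t(\eta_t^yw)\big),\qquad
\beta_t^*(y):=\beta\big(Q_t(\eta_t^yw)\big)\qquad(y\in\R).
\]
Part (c) of the next lemma shows that they are well defined.

Let $\lambda\in\C$, so that
$|(\tau-t)^\lambda|=|\tau-t|^{\re\lambda}\eta_t(\tau)^{\im\lambda}$. For each
$r\in(0,d_t]$ choose a point $\tau_r\in\Gamma$ with $|\tau_r-t|=r$, and define
\begin{equation}\label{eq:N}
m(r):=|(\tau_r-t)^\lambda|,\qquad N(r):=m(r)\|k_r\|.
\end{equation}

\begin{lemma}\label{le:N}
Let $v:=\eta_t^{\im\lambda}w$, and let all radii lie in $(0,d_t]$.

\noindent{\rm(a)} We have $|(\tau-t)^\lambda|\asymp m(r)$ for
$\tau\in\Gamma\cap K_r$, and $N(\rho)\asymp N(r)$ for $r/2\le\rho\le r$.

\noindent{\rm(b)} We have
$G_v(R_1,R_2)\asymp(R_1/R_2)^{-\re\lambda}N(R_1)/N(R_2)$.

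\noindent{\rm(c)} The function $Q_tv$ is submultiplicative and is bounded on
$[1/2,2]$.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{le:arg} and the inequalities
$k_\rho\le k_r\le2k_\rho$. By (a) and Corollary~\ref{co:Muck},
\[
\|v\chi_{\Delta(t,r)}\|_X\asymp r^{-\re\lambda}N(r),\qquad
\frac{\|\chi_{\Delta(t,r)}/v\|_{X'}}{|\Delta(t,r)|}\asymp\frac{r^{\re\lambda}}{N(r)}.
\]
This gives (b), and the boundedness in (c) follows from (a) and (b). H\"older's
inequality shows that $G_v(R_1,R_3)\le G_v(R_1,R_2)G_v(R_2,R_3)$. If
$R_1=xyR_3$, then the smaller of $xR_3$ and $yR_3$ is at most
$\sqrt{R_1R_3}\le d_t$. Taking it as $R_2$, we get submultiplicativity.
\end{proof}

\subsection{A dichotomy}
\begin{lemma}\label{le:dichotomy}
If \eqref{eq:key} holds for some $C>0$ and $r_0\in(0,d_t]$, then
\[
\re\lambda+\alpha_t^*(\im\lambda)>0
\quad\mbox{or}\quad
\re\lambda+\beta_t^*(\im\lambda)<0.
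\]
\end{lemma}
\begin{proof}
Put $u_j:=\log N(2^{-j}d_t)$ for $j\ge0$. By Lemma~\ref{le:N}(a), there is an
$L>0$ with $|u_{j+1}-u_j|\le L$ for all $j$. Choose $j_0$ with
$2^{-j_0}d_t\le r_0$. For $j\ge j_0$ and $n\ge2$, inequality \eqref{eq:key} reads
\[
(n-1)\log2\le C\big(2+2\cosh(u_{j+n}-u_j)\big).
\]
So we can fix $n$ such that $|u_{j+n}-u_j|>L$ for all $j\ge j_0$. When $j$
increases by one, $u_{j+n}-u_j$ changes by at most $2L$. Hence this difference
has the same sign for all $j\ge j_0$. Put $\delta:=L/(n\log2)$.

Suppose the sign is negative. Moving in steps of length $n$, with at most
$j_0+n$ unit steps left over, we get $u_{j+l}-u_j\le-lL/n+O(1)$ uniformly in
$j,l\ge0$. By Lemma~\ref{le:N}(a), $N(xR)/N(R)\lesssim x^\delta$ for $x\le1$ and
$R\le d_t$. By Lemma~\ref{le:N}(b), $(Q_tv)(x)\lesssim x^{\delta-\re\lambda}$
for $x\le1$, and therefore $\alpha_t^*(\im\lambda)\ge\delta-\re\lambda$.

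If the sign is positive, the same argument gives
$N(R)/N(R/x)\lesssim x^{-\delta}$ for $x\ge1$ and $R\le d_t$, and therefore
$\beta_t^*(\im\lambda)\le-\delta-\re\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fredholmness of singular integral operators}\label{sec:Fredholm}
\subsection{A local estimate}
Until the statement of Theorem~\ref{th:main}, we suppose that $a\in PC$ and that
$R_a$ is Fredholm on $X_w$.

\begin{lemma}\label{le:local}
There are $C_0,r_0>0$ such that
\[
\|f\|\le C_0\|R_af\|,\qquad\|g\|'\le C_0\|R_a^*g\|'
\]
for all $f\in X_w$ and $g\in X'_{1/w}$ that vanish outside $\Gamma(t,r_0)$.
\end{lemma}
\begin{proof}
If the first estimate fails for all $C_0$ and $r_0$, there are $f_n$ vanishing
outside $\Gamma(t,1/n)$ with $\|f_n\|=1$ and $R_af_n\to0$. Write $I=BR_a+T$ with
$B$ bounded and $T$ compact. Then a subsequence of $f_n=BR_af_n+Tf_n$ converges
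in norm. Its limit has norm one and vanishes outside every $\Gamma(t,1/n)$,
which is impossible. The same argument applies to the Fredholm operator $R_a^*$.
\end{proof}

\subsection{Invertibility of the coefficient}
\begin{lemma}\label{le:nonzero}
We have $a(t\pm0)\ne0$.
\end{lemma}
\begin{proof}
Let $U=\Gamma(\tau_0,3\delta)$, with $\tau_0\in\Gamma$ and $\delta>0$, be
contained in $\Gamma(t,r_0)$. Choose $z_1\in D^-$ with $|z_1-\tau_0|<\delta$,
and put $f_n(\tau):=(\tau-z_1)^{-n}$. We have $|f_n|\ge(3\delta/2)^{-n}$ on
$\Gamma(\tau_0,\delta/2)$ and $|f_n|\le(2\delta)^{-n}$ on $\Gamma\setminus U$.
So $\|f_n\chi_{\Gamma\setminus U}\|=o(\|f_n\chi_U\|)$ as $n\to\infty$. Since
$f_n$ is analytic near $\overline{D^+}$, formula \eqref{eq:P} gives $P_-f_n=0$.
Thus $R_af_n=af_n$, and Lemma~\ref{le:local} yields
\[
\|f_n\chi_U\|\le C_0\big\|af_n\chi_U+(aI-R_a)(f_n\chi_{\Gamma\setminus U})\big\|
\le\big(C_0\|a\chi_U\|_\infty+o(1)\big)\|f_n\chi_U\|.
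\]
Hence $\|a\chi_U\|_\infty\ge1/C_0$. Letting $U$ shrink to $t$ from either side,
we get $|a(t\pm0)|\ge1/C_0$.
\end{proof}

\subsection{The inequality between two scales}
\begin{proposition}\label{pr:key}
Let $\lambda\in\C$ satisfy $e^{-2\pi i\lambda}=a(t-0)/a(t+0)$. Then the function
$N$ defined by \eqref{eq:N} satisfies \eqref{eq:key} for some $C>0$ and
$r_0\in(0,d_t]$.
\end{proposition}
\begin{proof}
\textit{Step 1: power functions.}
Fix $z_0\in D^+$. Take $r_0$ from Lemma~\ref{le:local}, and decrease it so that
$r_0\le|t-z_0|/2<d_t$. By the Jordan-Schoenflies theorem, $t$ can be joined to
$\infty$ by a cut in $D^-$ and to $z_0$ by a cut in $D^+$. Off the first and the
second cut, respectively, we have analytic branches
\[
\psi_+(z):=(z-t)^\lambda,\qquad
\psi_-(z):=c\left(\frac{z-t}{z-z_0}\right)^\lambda,\quad c\ne0.
\]
Thus $\psi_\pm$ is analytic and nonzero near $\overline{D^\pm}\setminus\{t\}$.

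On $\Gamma\setminus\{t\}$, the quotient $\psi_-/\psi_+$ is a constant multiple
of a continuous branch of $(\tau-z_0)^{-\lambda}$. So $|\psi_-|\asymp|\psi_+|$
there. Since $\Gamma$ winds once about $z_0$, the limit of the quotient at $t-0$
is $e^{-2\pi i\lambda}$ times its limit at $t+0$. By the assumption on
$\lambda$, we can choose $c$ so that
\begin{equation}\label{eq:b}
b(\tau):=a(\tau)-\psi_-(\tau)/\psi_+(\tau)\to0\quad\mbox{as }\tau\to t.
\end{equation}

We claim that
\begin{equation}\label{eq:psi}
|\psi_\pm(z)|\asymp m(\rho)\qquad
(z\in\overline{D^\pm}\cap K_\rho,\ 0<\rho\le r_0).
\end{equation}
For $z\in\Gamma$ this follows from Lemma~\ref{le:N}(a). Any other $z$ is joined
to $\Gamma$, within $\overline{D^\pm}$, by an arc of the circle through $z$
centered at $t$. On that arc $|\psi_\pm'/\psi_\pm|\le2|\lambda|/|z-t|$, so
$\log|\psi_\pm|$ changes by at most $4\pi|\lambda|$. This proves \eqref{eq:psi}.

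\textit{Step 2: truncation.}
Fix $\phi\in C_0^\infty(\C)$ with $\phi(z)=1$ for $|z|\le1/2$ and $\phi(z)=0$
for $|z|\ge1$. For $0<2r<R\le r_0$, put
\[
h(z):=\phi\Big(\frac{z-t}{R}\Big)-\phi\Big(\frac{z-t}{r}\Big),\qquad
f_\pm:=h\psi_\pm,\qquad g_\pm:=\frac{h}{(z-t)\psi_\pm}.
\]
The function $h$ vanishes for $|z-t|\le r/2$ and for $|z-t|\ge R$, and it equals
$1$ for $r\le|z-t|\le R/2$. Also
$|\bar\partial h|\lesssim r^{-1}\chi_{K_r}+R^{-1}\chi_{K_R}$. The functions
$f_\pm,g_\pm$ extend from $\overline{D^\pm}$ to elements of $C_0^\infty(\C)$, so
Lemma~\ref{le:P} applies to them. The errors caused by the truncation are
\[
E_f:=P_-f_++P_+f_-,\qquad E_g:=P_-g_++P_+g_-.
\]
In $D^\pm$ we have $\bar\partial f_\pm=\psi_\pm\bar\partial h$ and
$\bar\partial g_\pm=\bar\partial h/((z-t)\psi_\pm)$. Considering separately the
cases $|\tau-t|\le2\rho$ and $|\tau-t|>2\rho$, one sees that
\[
\frac1\rho\iint_{K_\rho}\frac{dA(z)}{|\tau-z|}\lesssim k_\rho(\tau).
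\]
Hence \eqref{eq:P} and \eqref{eq:psi} give
\[
|E_f|\lesssim m(r)k_r+m(R)k_R,\qquad
|E_g|\lesssim\frac{k_r}{r\,m(r)}+\frac{k_R}{R\,m(R)}.
\]
By \eqref{eq:N} and \eqref{eq:Muck},
\begin{equation}\label{eq:errors}
\|E_f\|\lesssim N(r)+N(R),\qquad
\|E_g\|'\lesssim\frac1{N(r)}+\frac1{N(R)}.
\end{equation}

\textit{Step 3: applying $R_a$ and $R_a^*$.}
On $\Gamma$ we have $af_+=f_-+bf_+$ and $ag_-=g_++bg_-$. The function
$f:=f_+-f_-$ satisfies $P_+f=f_+-E_f$ and $P_-f=E_f-f_-$. Using
Lemma~\ref{le:P} for the adjoints, we obtain
\begin{align*}
R_af&=bf_++(1-a)E_f,\\
R_a^*g_-&=P_+^*(ag_-)+P_-^*g_-=P_+^*(bg_-)+E_g.
\end{align*}
Let $\eps:=\|b\chi_{\Gamma(t,r_0)}\|_\infty$. Since $f$ and $g_-$ vanish outside
$\Gamma(t,r_0)$, Lemma~\ref{le:local} gives
\begin{align*}
\|f_+\|&\le\|P_+f\|+\|E_f\|\lesssim\|R_af\|+\|E_f\|\lesssim\eps\|f_+\|+\|E_f\|,\\
\|g_-\|'&\lesssim\|R_a^*g_-\|'\lesssim\eps\|g_-\|'+\|E_g\|'.
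\end{align*}
The constants remain valid when $r_0$ is decreased, while $\eps\to0$ as
$r_0\to0$ by \eqref{eq:b}. The norms on the left are finite, because $f_+$ and
$g_-$ are bounded. So for sufficiently small $r_0$,
\begin{equation}\label{eq:absorbed}
\|f_+\|\lesssim\|E_f\|,\qquad\|g_-\|'\lesssim\|E_g\|'.
\end{equation}

\textit{Step 4: H\"older's inequality.}
The curve crosses the annulus $r\le|z-t|\le R/2$, and on this part of $\Gamma$
we have $|f_+g_-|\asymp1/|\tau-t|$. Therefore
\[
\log\frac{R}{2r}=\int_r^{R/2}\frac{d\rho}{\rho}
\lesssim\int_\Gamma|f_+g_-|\,|d\tau|\le\|f_+\|\,\|g_-\|'.
\]
Together with \eqref{eq:absorbed} and \eqref{eq:errors}, this is \eqref{eq:key}.
\end{proof}

\subsection{Necessary conditions for Fredholmness}
\begin{theorem}[A.~Yu.~Karlovich {\cite[Theorem~7.3]{K03}}]\label{th:main}
Let $X$ be a Banach function space and $w$ a weight on a rectifiable Jordan
curve $\Gamma$. Assume that $X_w$ is reflexive and that $S$ is bounded on it.
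If $a\in PC$ and $aP_++P_-$ is Fredholm on $X_w$, then $a$ is invertible in
$L^\infty$, and
\begin{equation}\label{eq:main}
\begin{split}
-\frac1{2\pi}\arg\frac{a(t-0)}{a(t+0)}
&+\theta\alpha_t^*\left(\frac1{2\pi}\log\left|\frac{a(t-0)}{a(t+0)}\right|\right)\\
&+(1-\theta)\beta_t^*\left(\frac1{2\pi}\log\left|\frac{a(t-0)}{a(t+0)}\right|\right)
\notin\Z
\end{split}
\end{equation}
for every $t\in\Gamma$ and every $\theta\in[0,1]$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:nonzero}, $|a|$ is essentially bounded away from zero near each
point of $\Gamma$. Since $\Gamma$ is compact, $1/a\in L^\infty$.

Suppose that the expression in \eqref{eq:main} equals an integer $k$ for some
$t$ and $\theta$. Put
\[
\lambda:=-k-\frac1{2\pi}\arg\frac{a(t-0)}{a(t+0)}
+\frac{i}{2\pi}\log\left|\frac{a(t-0)}{a(t+0)}\right|.
\]
Then $e^{-2\pi i\lambda}=a(t-0)/a(t+0)$. Since $\alpha_t^*\le\beta_t^*$, we also
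have
\[
\re\lambda+\alpha_t^*(\im\lambda)\le0\le\re\lambda+\beta_t^*(\im\lambda).
\]
This contradicts Proposition~\ref{pr:key} and Lemma~\ref{le:dichotomy}.
\end{proof}

\begin{remark}
Reflexivity was used only through the equality $(X_w)^*=X'_{1/w}$. This equality
holds whenever $X_w$ is separable \cite[Ch.~1, Corollaries~4.3 and~5.6]{BS88},
so the theorem is true for separable $X_w$ as well. Moreover, the proof of
\eqref{eq:main} at a given point $t$ works for any $a\in L^\infty$ that has
one-sided limits at that one point. The argument does not address sufficiency;
for that, see \cite{BK97,K03,K08,K10}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
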